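\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{thmA}{\bf Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qua}{\mathbb H}
\newcommand{\Cay}{\mathbb O}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathrm P}
\newcommand{\sph}{\mathbb S}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\gH}{\mathsf H}
\newcommand{\gL}{\mathsf L}
\newcommand{\gS}{\mathsf S}
\newcommand{\gC}{\mathsf C}
\newcommand{\gR}{\mathsf R}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathsf F}
\newcommand{\U}{\mathsf U}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
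\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Primitive cohomogeneity one manifolds]{A short classification of primitive cohomogeneity one manifolds with at most three isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. He proved that a compact simply connected primitive cohomogeneity one manifold is equivariantly diffeomorphic to a symmetric space if the isotropy representation of its principal orbit has at most three irreducible summands. We give a short proof in which the only classification of homogeneous spaces used is that of transitive actions on spheres. The proof also shows that the groups $\Spin(5)$ and $\Spin(n)$, $n\geq 7$, have to be added to the list of symmetric spaces that occur.
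\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cohomogeneity one manifolds are one of the main sources of metrics with non-negative or positive sectional curvature, see \cite{GZ} and \cite{GWZ}. They have been classified under various additional hypotheses, for instance by C. Hoelscher in dimensions five to seven \cite{Ho}, and by P. Frank for primitive actions with positive Euler characteristic \cite{Fr}. In \cite{He}, C. He considered those which have few invariant metrics.

Let a compact Lie group $\G$ act with cohomogeneity one on a compact simply connected manifold $M$. As usual in this subject, $\G$ is connected. Let $\gH\subset\{\K^-,\K^+\}\subset\G$ be the group diagram, and let $s$ be the number of real irreducible summands of $\fg/\fh$ under the identity component $\gH_c$. The action is \emph{primitive} if $M$ has no equivariant map to a space $\G/\gL$ with $\gL$ a proper closed subgroup. We prove the main theorem of \cite{He} in the following form, where $\Gr_k(\R^n)$ is the Grassmannian of oriented $k$-planes.

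\begin{thmA}
Every primitive cohomogeneity one action with $s\leq 3$ on a compact simply connected manifold is equivariantly diffeomorphic to an isometric action on a symmetric space. This space is a sphere, $\C\PP^n$, $\Qua\PP^n$, $\Cay\PP^2$, $\Gr_k(\R^n)$ or $\Spin(n)$.
\end{thmA}

The isotropy groups may be disconnected, and a proper normal subgroup of $\G$ may have the same orbits as $\G$. The groups $\Spin(n)$ do occur, although they are absent from the list in \cite{He}, see Remark \ref{remmissing}. All our comparisons refer to the arXiv version of that paper.

To our knowledge, the proof in \cite{He} is the only previous one. It enumerates the possible triples $\G\supset\K^\pm\supset\gH$. For this it uses the classifications of symmetric spaces, of strongly isotropy irreducible spaces \cite{Wo}, and of homogeneous spaces with two isotropy summands \cite{DK}, the last of which has to be corrected first. It also uses Onishchik's factorizations of simple groups and the classification in \cite{Ho}.

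None of these is needed here. We start from the two spheres $\K^\pm/\gH$ and reconstruct $\G$ from them. If $\fg=\fk^-+\fk^+$, then $\G$ is transitive on the product of the singular orbits, and $M$ is a rank one symmetric space. Otherwise both spheres are isotropy irreducible, and the third summand is a quotient of the tensor product of their tangent spaces. Primitivity forces $\fh$ to act faithfully on these two tangent spaces together, and this leaves very few possibilities for the bracket. Besides the list of transitive actions on spheres we use only textbook Lie theory: root systems, spherical harmonics, the branching rule for $\so(n)\subset\so(n+1)$, and basic facts on $\G_2$ and $\Spin(7)$.

Some ingredients come from earlier work. Lemma \ref{lemprimitive} is the infinitesimal form of a familiar property of primitive actions. Both this property and the use of Weyl group elements in Proposition \ref{propflag} are standard tools, see \cite{GWZ}. The computation showing $[\fp_-,\fp_+]=0$ in Section 3, and the rotation which produces the diagram of Example \ref{egG2}, appear in Sections 3 and 5 of \cite{He}. The cases of a fixed point and of dimension four are known, see \cite{Ho} and \cite{Pa}, and we include their short proofs. The model actions are all known, see \cite{GWZ} and \cite{Ko}. Most of the principal orbits in Section 5 are generalized Wallach spaces, but their classification in \cite{Ni} is not used.

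The paper has four further sections. Section 2 collects what we need about diagrams and spheres. Theorem \ref{thmsum} treats the case $\fg=\fk^-+\fk^+$. The other actions are treated in Theorem \ref{thmtrivial} if the isotropy representation has a trivial summand, and in Theorem \ref{thmnontrivial} if it has none. These three theorems together prove Theorem A. The appendix summarizes the cases in a table.

\section{Preliminaries}

Throughout, $M$ is as in Theorem A. We assume that the action is almost effective, and we replace $\G$ by a finite connected cover whenever convenient. This affects neither the hypotheses nor the conclusion. We fix an $\Ad(\G)$-invariant inner product $Q$ on $\fg$ and write
\[
\fp=\fh^\perp,\qquad \fm_\pm=\fk^\pm\cap\fp,\qquad \K^-/\gH=\sph^a,\qquad \K^+/\gH=\sph^b .
\]
Unless we say otherwise, ``summand'', ``irreducible'' and ``equivalent'' refer to real representations of $\fh$.

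The following general facts can be found in Section 1 of \cite{GWZ} and Section 1 of \cite{Ho}.

\begin{itemize}
\item[(D1)] The diagram, which consists of the isotropy groups along a minimal geodesic between the singular orbits, determines $M$ up to equivariant diffeomorphism. One may exchange $\K^-$ and $\K^+$, or conjugate one of them by an element of $N(\gH)_c$. If both $\K^\pm$ lie in a closed subgroup $\gL$, then $M$ maps equivariantly to $\G/\gL$.
\item[(D2)] We have $a,b\geq1$. Let $N_\pm$ be the image of $\pi_1(\K^\pm/\gH)$ in $\pi_1(\G/\gH)$, that is, the kernel of the surjection onto $\pi_1(\G/\K^\pm)$. By van Kampen's theorem, $\pi_1(\G/\gH)=N_-N_+$. In particular $\K^+$ is connected if $a\geq 2$, and $\K^\pm$ and $\gH$ are connected if $a,b\geq2$.
\end{itemize}

Let $\fn_\pm=\{Z\in\fh \mid [Z,\fm_\pm]=0\}$. This is the ideal of $\fk^\pm$ which acts trivially on the sphere $\K^\pm/\gH$.

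\begin{lem}\label{lemprimitive}
The subalgebras $\fk^-$ and $\fk^+$ generate $\fg$, and $\fn_-\cap\fn_+=0$.
\end{lem}

\begin{proof}
Let $\fl$ be the subalgebra they generate, so that $\fl=[\fl,\fl]+\fk^-+\fk^+$. The connected subgroup $\gS$ with Lie algebra $[\fl,\fl]$ is semisimple, hence compact. So $\gS\K^-_c\K^+_c$ is a compact subgroup with Lie algebra $\fl$. It is normalized by $\gH$, and its product with $\gH$ is a closed subgroup containing $\K^\pm=\K^\pm_c\gH$. By primitivity, $\fl=\fg$.

The ideal $\fn_-\cap\fn_+$ of $\fh$ commutes with $\fm_\pm$, so it is normalized by $\fk^\pm$ and hence by $\fg$. An ideal of $\fg$ contained in $\fh$ acts trivially on $M$, and is therefore zero.
\end{proof}

By the work of Montgomery, Samelson and Borel, a transitive action of a compact connected Lie group $\K$ on a sphere $\K/\gH$ is equivalent to a linear one. The image of $\K$ is one of
\begin{gather*}
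\SO(n),\quad \G_2,\quad \Spin(7),\quad \SU(n),\quad \U(n),\\
\Sp(n),\quad \Sp(n)\U(1),\quad \Sp(n)\Sp(1),\quad \Spin(9),
\end{gather*}
see \cite[7.13]{Be}. We use two well-known properties, which can be read off from this list.

\begin{itemize}
\item[(S1)] If the isotropy representation of $\sph^a=\K/\gH$ is irreducible, then the effective pair of Lie algebras is $(\so(a+1),\so(a))$, $(\fg_2,\su(3))$ or $(\so(7),\fg_2)$. If also $a\geq2$, then $\gH_c$ is transitive on the unit tangent vectors at the base point.
\item[(S2)] Let $\gH\subset\gL\subsetneq\K$ be closed, with $\gL/\gH$ connected and of positive dimension. Then $\K/\gH\to\K/\gL$ is the Hopf fibration of the unit sphere of $\FF^{n+1}$ over $\FF\PP^n$. Here $\FF=\C$, $\Qua$ or $\Cay$ (with $n=1$), and $\K$ acts through $\U(n+1)$, $\Sp(n+1)\Sp(1)$ or $\Spin(9)$ respectively. If $\K/\gH$ has only two isotropy summands, then the horizontal one generates an ideal $\su(n+1)$, $\mathfrak{sp}(n+1)$ or $\so(9)$ of $\fk$ respectively, which acts in the standard way on $\FF^{n+1}$.
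\end{itemize}

The next lemma is classical.

\begin{lem}\label{lemharmonic}
Let $\sph^a=\K/\gH$ be as in {\rm(S1)} with $a\geq2$, and let $V$ be a real irreducible representation of $\K$ with $V^{\gH}\neq0$. Then $\dim V^{\gH}=1$. Moreover $V$ is trivial, or $V$ is the standard representation $\R^{a+1}$, or $\dim V>a+1$.
\end{lem}

\begin{proof}
The groups $\gH$ and $\SO(a)$ have the same orbits on $\sph^a$. So $\gH$ fixes exactly one line in the space $\mathcal H_d$ of spherical harmonics of degree $d$. Every nonzero $\K$-invariant subspace of $\mathcal H_d$ contains a nonzero $\gH$-fixed vector, namely the one representing evaluation at the base point. Hence $\mathcal H_d$ is irreducible under $\K$. Matrix coefficients embed $V$ in $C^\infty(\sph^a)$, so $V\cong\mathcal H_d$ for some $d$. Finally, $\dim\mathcal H_d$ is strictly increasing in $d$.
\end{proof}

\section{Actions with $\fg=\fk^-+\fk^+$}

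The result of this section is

\begin{thm}\label{thmsum}
If $\fg=\fk^-+\fk^+$, then $M$ is equivariantly diffeomorphic to a rank one symmetric space with an isometric action.
\end{thm}

\begin{proof}
Put $\gL=\K^-\cap\K^+$. The orbit of the base point in $\G/\K^-\times\G/\K^+$ is open and closed, so
\[
\G/\gL=\G/\K^-\times\G/\K^+,\qquad \G/\K^\mp=\K^\pm/\gL .
\]
By (D2), $N_\pm$ maps onto $\pi_1(\G/\K^\mp)$ and trivially to $\pi_1(\G/\K^\pm)$. Thus $\pi_1(\G/\gH)\to\pi_1(\G/\gL)$ is onto, and the fiber $\gL/\gH$ is connected.

\smallskip
\textsc{Case A.} Suppose $\gL=\gH$. Then $\G/\K^\pm=\K^\mp/\gH$ is a sphere. So it is the unit sphere of a representation $E_\pm$ of $\G$, and $\K^\pm$ is the stabilizer of a unit vector $v_\pm$. The group $\G$ is transitive on the product of the two spheres, so it acts with cohomogeneity one on the unit sphere of $E_-\oplus E_+$. The diagram along $\cos t\,v_-+\sin t\,v_+$, $0\leq t\leq\pi/2$, is that of $M$.

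\smallskip
\textsc{Case B.} Suppose $\gL$ is one of $\K^\pm$, say $\K^+$. Then $\K^-=\G$, and $\G/\gH$ is the unit sphere of a representation $E$. If also $\K^+=\G$, then $M$ is the unit sphere of $E\oplus\R$. Otherwise $\G/\gH\to\G/\K^+$ is a Hopf fibration by (S2), and $\G$ acts on $\FF\PP^{n+1}$ through the isotropy group of a point. The diagram along a geodesic from this point to its cut locus is that of $M$.

\smallskip
\textsc{Case C.} In the remaining case $\fh\subsetneq\fl\subsetneq\fk^\pm$. So $a,b\geq2$, and $\gH$, $\gL$ and $\K^\pm$ are connected. Let $\fp_\pm$ be the orthogonal complement of $\fl$ in $\fk^\pm$. Then $\fg=\fl\oplus\fp_-\oplus\fp_+$, and since $s\leq3$ the modules $\fl/\fh$, $\fp_-$ and $\fp_+$ are irreducible. By (S2), $\K^\pm/\gH$ is the unit sphere of $E_\pm=\FF^{n_\pm+1}$, and $\gL/\gH$ is the Hopf fiber through the base point $v_\pm$. The same $\FF$ occurs on both sides, because $\dim\FF=\dim\gL/\gH+1$.

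Since $\FF\PP^{n_\pm}$ has positive Euler characteristic, a maximal torus of $\gL$ is maximal in $\K^\pm$. It has no nonzero fixed vector in $\fp_-\oplus\fp_+$, so it is maximal in $\G$. Hence $\fp_-$ and $\fp_+$ are sums of root spaces for disjoint sets of roots, and they are orthogonal. It follows that
\[
Q([\fp_-,\fp_+],\fk^\pm)=Q(\fp_\mp,[\fp_\pm,\fk^\pm])=0,
\]
that is, $[\fp_-,\fp_+]=0$. The simple subalgebras generated by $\fp_-$ and $\fp_+$ are therefore commuting ideals of $\fg$. The complementary ideal is orthogonal to $\fp_\pm$, so it lies in $\fl$. After passing to a cover we have
\begin{align*}
\G&=\G_-\times\G_+\times\gC, & \K^-&=\G_-\times\gL_+\times\gC,\\
\gL&=\gL_-\times\gL_+\times\gC, & \K^+&=\gL_-\times\G_+\times\gC .
\end{align*}
Here $\G_\pm$ is $\SU(n_\pm+1)$, $\Sp(n_\pm+1)$ or $\Spin(9)$, and $\gL_\pm\subset\G_\pm$ is the stabilizer of the Hopf fiber through $v_\pm$.

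The groups $\gL_-$ and $\gL_+$ commute, and both are transitive on $\gL/\gH$. So each acts simply transitively modulo its kernel. This excludes $\FF=\Cay$, where $\gL_\pm=\Spin(8)$ acts on $\sph^7$.

If $\FF=\C$, then $\gL$ acts on the circle $\gL/\gH$ by a character $\chi$ with kernel $\gH$. Choose the signs of the complex structures of $E_\pm$ so that $\gL_-$ acts on $v_-$ by $\chi$ and $\gL_+$ acts on $v_+$ by $\chi^{-1}$. Define an action of $\gC$ on $E_-\oplus E_+$ by $\chi$ on $E_-$ and trivially on $E_+$.

If $\FF=\Qua$, then $\gL_\pm=\Sp(n_\pm)\times\Sp(1)$. The two $\Sp(1)$ factors act on $\gL/\gH=\sph^3$ as the left and the right translations. The other factors of $\gL$ are connected and commute with both, so they act trivially. Hence $\gH$ is the product of $\Sp(n_-)\times\Sp(n_+)\times\gC$ with the graph of an automorphism of $\Sp(1)$. This automorphism is inner, and it becomes the identity after $v_+$ is multiplied by a suitable unit quaternion. Let $\gC$ act trivially on $E_-\oplus E_+$.

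In both cases, with $\G_\pm$ acting on the summand $E_\pm$, we obtain an action of $\G$ on the projective space $\FF\PP(E_-\oplus E_+)$. Its diagram along $[\sin t\,v_-+\cos t\,v_+]$, $0\leq t\leq\pi/2$, is that of $M$.
\end{proof}

\section{Actions with $\fg\neq\fk^-+\fk^+$ and a trivial summand}

From now on $\fg\neq\fk^-+\fk^+$. We put
\[
\fq=(\fk^-+\fk^+)^\perp,\qquad W=(\fk^-)^\perp .
\]
Thus $W$ is the isotropy representation of the singular orbit $\G/\K^-$.

\begin{lem}\label{lemthree}
We have $\fp=\fm_-\oplus\fm_+\oplus\fq$, and the three summands are irreducible. The $\fq$-component of the bracket is a surjection $\fm_-\otimes\fm_+\to\fq$. As an $\fh$-module, $W\cong\fm_+\oplus\fq$.
\end{lem}

\begin{proof}
By Lemma \ref{lemprimitive}, $\fk^-+\fk^+$ is not a subalgebra. So neither of $\fm_\pm$ contains the other, and $[\fm_-,\fm_+]$ is not orthogonal to $\fq$. The chains $0\subsetneq\fm_\pm\subsetneq\fm_-+\fm_+\subsetneq\fp$ cannot be refined, since $s\leq 3$. All assertions follow.
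\end{proof}

In particular (S1) applies to both spheres. We do not claim that $\fm_-$ and $\fm_+$ are orthogonal.

\begin{thm}\label{thmtrivial}
If $\fg\neq\fk^-+\fk^+$ and $\fp$ has a trivial summand, then $M$ is equivariantly diffeomorphic to $\sph^4$, $\C\PP^n$ or $\Gr_2(\R^n)$ with an isometric action.
\end{thm}

The proof leads to the following two examples.

\begin{eg}\label{egHerm}
The groups $\SO(3)$, $\SU(3)$, $\Sp(3)$ and $\F_4$ act on the unit spheres $\sph^4$, $\sph^7$, $\sph^{13}$ and $\sph^{25}$ of trace-free Hermitian $3\times3$ matrices over $\R$, $\C$, $\Qua$ and $\Cay$. The diagonal matrices form a normal geodesic. The principal isotropy groups are $\mathbb Z_2^2$, $\T^2$, $\Sp(1)^3$ and $\Spin(8)$. The space $\fp$ has one summand for each entry above the diagonal, and $\fm_\pm$ are two of these three summands.
\end{eg}

\begin{eg}\label{egframes}
Let $\G$ act orthogonally on $\R^{a+2}$, transitively on orthonormal pairs $(e_1,e_2)$. Let $\gR$ be the stabilizer of the oriented plane $e_1\wedge e_2$. Then $\G$ acts with cohomogeneity one on $\Gr_2(\R e_0\oplus\R^{a+2})$ and on $\C\PP^{a+1}$. The curves $e_1\wedge(\cos t\,e_0+\sin t\,e_2)$, $0\leq t\leq\pi/2$, and $[\cos t\,e_1+i\sin t\,e_2]$, $0\leq t\leq\pi/4$, give the diagrams
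\[
\G_{(e_1,e_2)}\subset\{\G_{e_1},\gR\}\subset\G
\qquad\text{and}\qquad
\G_{\pm(e_1,e_2)}\subset\{\G_{\pm e_1},\gR\}\subset\G .
\]
\end{eg}

\begin{proof}[Proof of Theorem \ref{thmtrivial}]
We may assume that $a\geq b$.

\smallskip
\textsc{Case A.} Suppose $a=b=1$. Then $\fh=\fn_-\cap\fn_+=0$, and $\fg$ is three dimensional and non-abelian. So we may take $\G=\Sp(1)$. We have $\K^\pm=\T_\pm\gH$ for two different circles $\T_\pm$, both normalized by $\gH$. By (D2), $\gH=\pi_1(\G/\gH)$ is generated by $\gH\cap\T_-$ and $\gH\cap\T_+$.

If $\gH$ were central, the groups $\K^\pm=\T_\pm$ would be conjugate under $N(\gH)_c=\G$. By (D1) this contradicts primitivity. So we may assume that $\gH\cap\T_-$ is not central. A nontrivial rotation of $\R^3$ which preserves a line other than its axis is a half turn, and the line is perpendicular to the axis. Hence, up to conjugation,
\[
\T_-=\{e^{i\theta}\},\quad \T_+=\{e^{j\theta}\},\quad \gH\cap\T_-=\langle i\rangle,\quad \gH\cap\T_+\subset\langle j\rangle .
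\]
If $\gH=\langle i,j\rangle$, this is the diagram of $\sph^4$ in Example \ref{egHerm}. Otherwise $\gH=\langle i\rangle$, and it is the diagram of $\C\PP^2$ in Example \ref{egframes}, with $\K^\pm$ exchanged.

\smallskip
\textsc{Case B.} Suppose $a\geq2$. One of $\fm_+$ and $\fq$ is a trivial module $\R Y$, and by Lemma \ref{lemthree} the other is equivalent to $\fm_-$. So $W=\R Y\oplus W'$ with $W'\cong\fm_-$. In either case $Q([\fm_-,\fm_+],\fq)\neq0$ gives $[\fm_-,Y]\neq0$, and hence $[\fm_-,Y]=W'$.

It follows that $\K^-_c$ is transitive on the unit sphere of $W$. By (S1), $\gH_c$ is transitive on the unit sphere of $W'$. So the normal homogeneous metric on $\G/\K^-$ has constant curvature. For $0\neq X\in\fm_-$ and $Y'=[X,Y]$ we have $Q([Y,Y'],X)=Q(Y',Y')\neq0$. Thus $Y$ and $Y'$ do not commute, and the curvature is positive.

After passing to a finite cover, $\G$ therefore acts on the universal cover $\sph^{a+1}\subset\R^{a+2}$ of $\G/\K^-$, transitively on orthonormal pairs. Let $e_1$ lie over the base point, let $e_2$ be the direction of $Y$, and let $P$ be the plane they span. The sphere and the Stiefel manifold of orthonormal pairs are simply connected, so
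\[
\G_{e_1}=\K^-_c,\qquad \G_{(e_1,e_2)}=\gH_c .
\]
The stabilizer $\gR$ of the oriented plane $P$ is connected, it normalizes $\gH_c$, and $\gR/\gH_c=\SO(P)$. Its Lie algebra is thus $\fh\oplus\R Y$.

Suppose first that $\fq=\R Y$. Then $b=a$, and all isotropy groups are connected. Regard $\R^{a+2}$ as a representation of $\K^+$. Since $\gH$ fixes $P$ pointwise, Lemma \ref{lemharmonic} shows that at least two of its irreducible summands contain $\gH$-fixed vectors. They cannot both have dimension at least $a+1$, so one of them is trivial. As $P^\perp\cong\fm_-$ has no $\gH$-fixed vector, $\K^+$ fixes a unit vector $re_1\in P$, where $r\in\gR\subset N(\gH)_c$. Comparing dimensions gives $\K^+=r\K^-r^{-1}$. By (D1) this contradicts primitivity.

Hence $\fm_+=\R Y$. The group $\K^+$ is connected by (D2), so $\K^+=\gR$ and $\gH/\gH_c\subset\SO(P)$. Now $\gH$ normalizes $\K^-_c$, so it preserves the fixed line $\R e_1$ of $\K^-_c$. Therefore $\gH/\gH_c$ is trivial or $\{\pm1\}$. Since $\K^-=\K^-_c\gH$, we obtain the two diagrams of Example \ref{egframes}.
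\end{proof}

\section{Actions with $\fg\neq\fk^-+\fk^+$ and no trivial summand}

The remaining part of Theorem A is

\begin{thm}\label{thmnontrivial}
If $\fg\neq\fk^-+\fk^+$ and $\fp$ has no trivial summand, then $M$ is equivariantly diffeomorphic to $\sph^7$, $\sph^{13}$, $\sph^{25}$, $\Gr_k(\R^n)$ or $\Spin(n)$ with an isometric action.
\end{thm}

We keep these hypotheses for the whole section. Then $a,b\geq2$, and all isotropy groups are connected. Let $\fs_\pm$ and $\fh_\pm$ be the orthogonal complements of $\fn_\pm$ in $\fk^\pm$ and in $\fh$. They are ideals of $\fk^\pm$ and of $\fh$ respectively, $\fs_\pm=\fh_\pm\oplus\fm_\pm$, and $(\fs_\pm,\fh_\pm)$ is one of the pairs in (S1). Lemma \ref{lemprimitive} gives
\[
\fh=\fh_-+\fh_+ .
\]
So $\fg$ is generated by the semisimple algebras $\fs_\pm$, and is itself semisimple. We take $\G$ simply connected and let $Q$ be the negative of the Killing form. Then $M$ is determined by the isomorphism class of the quadruple $(\fg,\fk^-,\fk^+,\fh)$. Propositions \ref{propGr}, \ref{propflag} and \ref{propequiv} determine this quadruple in all cases, and so prove the theorem.

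\subsection{The ideals $\fh_\pm$ are orthogonal}

\begin{eg}\label{egGr}
Let $\SO(a+b+1)$ act on $\R^a\oplus\R e\oplus\R^b$, and add a fixed line $\R e_0$. Consider the induced action on $\Gr_{a+1}(\R^{a+b+2})$. The planes $\R^a\oplus\R(\cos t\,e+\sin t\,e_0)$, $0\leq t\leq\pi/2$, give the diagram
\[
\SO(a)\SO(b)\subset\{\SO(a+1)\SO(b),\ \SO(a)\SO(b+1)\}\subset\SO(a+b+1).
\]
\end{eg}

\begin{prop}\label{propGr}
If $\fh_-\perp\fh_+$, then the quadruple is that of Example \ref{egGr}.
\end{prop}

\begin{proof}
Here $\fh=\fh_-\oplus\fh_+$ and $\fh_\pm=\fn_\mp$. The modules $\fm_\pm$ are inequivalent, hence orthogonal, and $W=\fm_+\oplus\fq$. By Lemma \ref{lemthree}, $\fq$ is a sum of at most $b$ copies of $\fm_-$ as an $\fh_-$-module. So the fixed space of $\fh_-$ in $W$ is $\fm_+$, and $\dim W\leq b(a+1)$. The fixed space of $\fs_-$ in $W$ is an $\fh$-submodule of $\fm_+$, and it is zero because $[\fm_-,\fm_+]\neq0$.

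By Lemma \ref{lemharmonic}, the $\fs_-$-module $W$ has $b$ irreducible summands with $\fh_-$-fixed vectors, each of dimension at least $a+1$. So $W$ is the sum of $b$ standard representations, and the bracket is an isomorphism $\fm_-\otimes\fm_+\to\fq$.

Give $\fm_\pm$ the inner products $\langle\cdot,\cdot\rangle$ of the unit spheres $\sph^a$ and $\sph^b$. These spheres are isotropy irreducible, so their normal homogeneous metrics are round. For $X\in\fm_-$, the orbit of the base point $e\in\R^{a+1}$ under $\exp(tX)$ is therefore a great circle, and $X^2e=-|X|^2e$. Applying this to $W$, and then exchanging the two sides, we get
\begin{equation}\label{eqnsquare}
[X,[X,Y]]=-|X|^2Y,\qquad [Y,[Y,X]]=-|Y|^2X
\end{equation}
for all $X\in\fm_-$ and $Y\in\fm_+$.

If $|Y|=1$, the automorphism $\exp(\pi\,\ad_Y)$ is thus $-1$ on $\fm_-$, and it is $+1$ on $\fh_-$. Hence $[\fm_-,\fm_-]\subset\fh_-$, and this space commutes with $\fm_+$. The same holds with the signs exchanged. So polarizing (\ref{eqnsquare}) gives
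\begin{equation}\label{eqnpolar}
[X,[X',Y]]=-\langle X,X'\rangle Y,\qquad [Y,[Y',X]]=-\langle Y,Y'\rangle X .
\end{equation}
The first identity says that $X$ acts on the standard representation $\R Y\oplus[\fm_-,Y]\cong\R e\oplus\fm_-$ as the infinitesimal rotation $e\wedge X$. Thus $\fs_-=\fh_-\oplus\fm_-$ is the usual decomposition $\so(a+1)=\so(a)\oplus\R^a$, and likewise for $\fs_+$.

We now know $\ad_X$ and $\ad_Y$ on every summand of
\[
\fg=\fs_-\oplus\fs_+\oplus[\fm_-,\fm_+]\cong\so(a+1)\oplus\so(b+1)\oplus(\R^a\otimes\R^b).
\]
The algebra $\so(a+b+1)$ has the same vector space decomposition and satisfies the same formulas. The resulting linear isomorphism $\fg\to\so(a+b+1)$ intertwines all $\ad_X$ and $\ad_Y$. Since $\fm_-$ and $\fm_+$ generate $\fg$, it is an isomorphism of Lie algebras, and it matches the quadruples.
\end{proof}

\subsection{The ideals $\fh_\pm$ are not orthogonal and $\fm_\pm$ are inequivalent}

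It is convenient to include here all cases with a two dimensional sphere.

\begin{prop}\label{propflag}
Suppose $\fh_-\not\perp\fh_+$. If $\fm_-\not\cong\fm_+$ or $\min(a,b)=2$, then the quadruple is that of $\sph^7$, $\sph^{13}$ or $\sph^{25}$ in Example \ref{egHerm}.
\end{prop}

\begin{proof}
Suppose first that $\min(a,b)=2$, say $a=2$. Then the ideal $\fh_-=\so(2)$ is central in $\fh$, hence orthogonal to every semisimple ideal. So $b=2$ as well, and $\fh$ is abelian of dimension $1$ or $2$. Then $\dim\fq=2$, and the semisimple algebra $\fg$ has dimension $7$ or $8$. Therefore $\fg=\su(3)$, $\fh$ is a Cartan subalgebra, and $\fm_\pm$ are two of the three root spaces. This is the quadruple of $\sph^7$.

Now let $a,b\geq3$. Then $\fh_\pm$ are semisimple and have a common simple ideal. The algebras $\so(a)$, $\su(3)$ and $\fg_2$ are pairwise non-isomorphic, and all but $\so(4)$ are simple. Their automorphisms preserve the equivalence class of the isotropy representation in (S1), except for triality. So, up to exchanging the signs, there are three possibilities:
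\begin{enumerate}
\item $\fh=\fh_\pm=\so(8)$, with $\fm_-$ the vector representation and $\fm_+$ a half-spin representation;
\item $\fh_-=\su(2)_1\oplus\su(2)_2$ and $\fh_+=\su(2)_2\oplus\su(2)_3$;
\item $\fh_-=\su(2)_1\oplus\su(2)_2$ and $\fh_+=\su(2)_2$.
\end{enumerate}

In each case $\fs_-=\so(a+1)$ with $a=8$ or $4$. In the connected subgroup with Lie algebra $\fs_-$, choose $w$ acting on $\R e\oplus\R^a$ as $\diag(-1,-1,1,\dots,1)$. Then $\Ad(w)$ fixes $\fn_-$ and acts on $\fh_-=\so(a)$ as conjugation by a reflection. So it exchanges the half-spin representations in (1), and the ideals $\su(2)_1$ and $\su(2)_2$ in (2) and (3). The twist of $\fm_+$ by $w$ is thus inequivalent to $\fm_+$. But $\Ad(w)$ preserves $W\cong\fm_+\oplus\fq$, so this twist is $\fq$.

In (3), $\fq$ would be the adjoint representation of $\su(2)_1$. This contradicts Lemma \ref{lemthree}, since under $\su(2)_1$ the module $\fm_-\otimes\fm_+$ is a sum of copies of $\C^2$.

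In (1) and (2), $\fp$ has no zero weight. So $\fh$ has maximal rank, and the roots of $\fg$ are the nonzero weights of $\fh$, $\fm_-$, $\fm_+$ and $\fq$. In (1) they are
\[
\pm\varepsilon_i\pm\varepsilon_j,\qquad \pm\varepsilon_i,\qquad \tfrac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4),
\]
where the last set is divided between $\fm_+$ and $\fq$ by the parity of the signs. In (2) they are
\[
\pm2\varepsilon_i,\qquad \pm\varepsilon_1\pm\varepsilon_2,\qquad \pm\varepsilon_2\pm\varepsilon_3,\qquad \pm\varepsilon_1\pm\varepsilon_3 .
\]
These are the root systems of $\F_4$ and $\Sp(3)$, with the subsystems belonging to $\fh$ and $\fk^\pm$ in Example \ref{egHerm}. They determine the quadruple.
\end{proof}

\subsection{The modules $\fm_\pm$ are equivalent}

Two more examples appear in this case.

\begin{eg}\label{egG2}
Let $\G_2$ be the stabilizer of the $3$-form $\varphi=dx\wedge\omega+\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$ on $\R\oplus\C^3$, where $\omega$ is the K\"ahler form. It acts on $\Gr_3(\R^7)$ with cohomogeneity one and principal isotropy group $\SO(3)\subset\SU(3)$. The singular orbits are $\{\varphi=\pm1\}$. They consist of the associative planes, and the stabilizer of such a plane is $\SO(4)$, acting in the standard way on the orthogonal complement. See \cite{HL}, \cite{Ko} and \cite[Section 1]{Ba}.

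The $3$-planes invariant under $\SO(3)$ are $A_t=e^{it}\R^3$, so this circle is a normal geodesic. Since $\varphi(A_t)=\cos3t$, the groups $\K^\pm$ are the stabilizers of $A_0$ and $A_{\pi/3}$.
\end{eg}

\begin{eg}\label{egSpin}
Let $\widehat\K\supset\K\supset\gH$ be one of the triples
\[
\Spin(a+2)\supset\Spin(a+1)\supset\Spin(a)\quad(a\geq3),\qquad \Spin(7)\supset\G_2\supset\SU(3).
\]
Then $\widehat\K/\K$ is a round sphere, and $\gH$ is the pointwise stabilizer of a great circle. Let $\K\times\K$ act on the symmetric space $\widehat\K$ from the left and the right. The orbits are the preimages of the distance spheres about the base point of $\widehat\K/\K$. Let $Z\in\fk^\perp$ be an $\gH$-fixed vector which rotates the great circle with unit speed. The geodesic $\exp(tZ)$, $0\leq t\leq\pi$, gives the diagram
\[
\Delta\gH\subset\{\Delta\K,\ \{(\tau(g),g)\mid g\in\K\}\}\subset\K\times\K,
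\]
where $\tau$ is conjugation by $\exp(\pi Z)$.

For the first triple, $\exp(\pi Z)$ covers $\diag(-1,-1,I_a)$, so $\tau$ is $-1$ on $\fk/\fh$. For the second, $Z\in\so(7)$ is a multiple of the complex structure $J$ of $\C^3\subset\R^7$. In the spin representation, $J$ rotates the plane fixed by $\SU(3)$ with speed $3/2$. So $Z=\pm\frac23J$, and $\tau$ acts on $\fk/\fh\cong\C^3$ as $e^{\pm2\pi i/3}$. Both signs occur, by the choice of $Z$.
\end{eg}

\begin{prop}\label{propequiv}
If $\fm_-\cong\fm_+$ and $a\geq3$, then the quadruple is that of Example \ref{egG2} or Example \ref{egSpin}.
\end{prop}

\begin{proof}
We have $\fn_-=\fn_+$, so both vanish. Hence $(\fk^-,\fh)$ and $(\fk^+,\fh)$ are isomorphic to the same pair $(\fk,\fh)$ of (S1). We write $\fk=\fh\oplus\fm$. The centralizer of $\fh$ in $\fg$ is zero, so $\fh$ projects nontrivially to every simple ideal of $\fg$. By Lemma \ref{lemthree}, $\fq$ is a nontrivial summand of $\fm\otimes\fm$.

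\smallskip
\textsc{Case A.} Suppose $a=3$, so that $\fh=\so(3)$ and $\fk=\so(4)$. Then $\dim\fq$ is $3$ or $5$, and $\dim\fg$ is $12$ or $14$. The compact simple Lie algebras of dimension at most $14$ are $\su(2)$, $\su(3)$, $\so(5)$ and $\fg_2$. So $\fg$ is $\su(3)\oplus\su(2)^2$, $\su(2)^4$ or $\fg_2$.

If $\fg=\su(3)\oplus\su(2)^2$, the five dimensional module $\fq$ lies in $\su(3)$, as the complement of the projection of $\fh$. Then $\fk^-+\fk^+=\fq^\perp$ is the subalgebra $\so(3)\oplus\su(2)^2$, contrary to Lemma \ref{lemprimitive}.

If $\fg=\su(2)^4$, we may assume that $\fh$ is the diagonal. Each of the four projections kills exactly one simple ideal of $\fk^\pm$. So $\fk^\pm$ consists of the quadruples of elements which are constant on the blocks of a partition of $\{1,2,3,4\}$ into two blocks. Since $\fk^\pm$ generate $\fg$, no two indices share a block in both partitions. After renumbering, $\fk^-=\{(x,y,x,y)\}$ and $\fk^+=\{(y,x,x,y)\}$. This is Example \ref{egSpin} with $a=3$.

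Let $\fg=\fg_2$. A subalgebra isomorphic to $\so(4)$ has maximal rank and is given by two orthogonal roots. All such subalgebras are therefore conjugate, and each is the stabilizer of an associative plane. The diagonal subalgebras of $\so(4)$ are conjugate as well. So we may assume that $\gH$ and $\K^-$ are as in Example \ref{egG2}. The plane stabilized by $\K^+$ is $\gH$-invariant, associative and different from $A_0$. Up to orientation it is therefore $A_{\pi/3}$ or $A_{-\pi/3}$. The element $(x,z)\mapsto(-x,\bar z)$ of $\G_2$ centralizes $\gH$, preserves $A_0$ and exchanges these two planes. We obtain Example \ref{egG2}.

\smallskip
\textsc{Case B.} Suppose $a\geq4$, so that $\fk$ is simple.

\smallskip
\textsc{Step 1:} \emph{$W$ is the adjoint representation of $\fk^-$.} Recall that $W\cong\fm\oplus\fq$ has exactly two $\fh$-summands, neither of them trivial.

Let $(\fk,\fh)=(\so(a+1),\so(a))$. Take a $\fk$-irreducible summand of $W\otimes\C$ which contains $\fm\otimes\C$, and let $\lambda$ be its highest weight. By the branching rule \cite[\S25.3]{FH}, the highest weights $\mu$ of its $\fh$-summands are those which interlace $\lambda$. That is, $\lambda_i-\mu_i\in\mathbb Z$ and $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$, where the last term is replaced by its absolute value. Since $\mu=(1,0,\dots,0)$ occurs, we have $\lambda=(\lambda_1,\lambda_2,0,\dots,0)$ with integers $\lambda_1\geq1\geq\lambda_2\geq0$. If $\lambda_2=0$, there is a trivial summand. If $\lambda_2=1$ and $\lambda_1\geq2$, there are at least four summands, whereas $(\fm\oplus\fq)\otimes\C$ has at most three. So $\lambda=(1,1,0,\dots,0)$. Thus $W$ contains the adjoint representation $\fh\oplus\fm$, and must be equal to it.

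Let $(\fk,\fh)=(\fg_2,\su(3))$. The summands of $\fm\otimes\fm$ have dimension $1$, $6$, $8$ or $12$, so $\dim W\leq18$. The irreducible representations of $\fg_2$ in this range have dimension $1$, $7$ and $14$, and the first two have $\fh$-fixed vectors. So $W$ is the adjoint representation.

Let $(\fk,\fh)=(\so(7),\fg_2)$. Then $\dim\fq$ is $7$, $14$ or $27$, so $\dim W$ is $14$, $21$ or $34$. The irreducible representations of $\so(7)$ in this range have dimension $1$, $7$, $8$, $21$ and $27$. Those of dimension $1$ and $8$ have $\fh$-fixed vectors. If $W$ is not the adjoint representation, it is therefore $\R^7\oplus\R^7$ or $\R^7\oplus\R^{27}$. Both $\R^7$ and $\R^{27}$ are absolutely irreducible under $\fg_2$, so every $\fh$-submodule of $W$ would be $\fk^-$-invariant. Applied to $W\cap(\fk^-+\fk^+)$, this gives $[\fk^-,\fk^+]\subset\fk^-+\fk^+$, contrary to Lemma \ref{lemthree}.

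\smallskip
\textsc{Step 2:} \emph{$\fg=\fk\oplus\fk$, with $\fk^-$ the diagonal.} We use a standard trace identity for the Killing form, compare \cite[Chapter 7]{Be}. Let $z_\alpha$ and $e_i$ be $Q$-orthonormal bases of $\fk^-$ and $W$. Put $d=\dim\fk=\dim W$ and
\[
A=\sum_{\alpha,i,j} Q([z_\alpha,e_i],e_j)^2,\qquad B=\sum_{i,j,k} Q([e_i,e_j],e_k)^2 .
\]
By Step 1, $\ad_{z_\alpha}^2$ has the same trace on $\fk^-$ as on $W$. Since $-Q$ is the Killing form,
\[
d=-\sum_\alpha\tr\,\ad_{z_\alpha}^2=2A,\qquad d=-\sum_i\tr\,\ad_{e_i}^2=2A+B .
\]
So $B=0$, that is, $[W,W]\subset\fk^-$. Let $\iota:\fk^-\to W$ be a $\fk^-$-equivariant isometry. For $x,y,z\in\fk^-$ we have
\[
Q([\iota x,\iota y],z)=Q(\iota y,\iota[z,x])=Q([x,y],z).
\]
Hence $[\iota x,\iota y]=[x,y]$, and $x+\iota y\mapsto(x+y,x-y)$ is the required isomorphism.

\smallskip
\textsc{Step 3:} \emph{The subalgebra $\fk^+$.} It is isomorphic to $\fk$ and contains the diagonal copy of $\fh$. So both of its projections to $\fk$ are isomorphisms, and $\fk^+=\{(\tau x,x)\}$ for an automorphism $\tau\neq\mathrm{id}$ of $\fk$ which fixes $\fh$ pointwise. On $\fm$, the map $\tau$ is an isometry commuting with $\fh$.

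If $\fh$ is $\so(a)$ or $\fg_2$, then $\fm$ is absolutely irreducible, and so $\tau|_{\fm}=-1$. This requires $[\fm,\fm]\subset\fh$, which excludes the non-symmetric pair $(\so(7),\fg_2)$. If $\fh=\su(3)$, then $\tau|_{\fm}$ is a complex scalar $\zeta\neq1$. It preserves the nonzero $\SU(3)$-invariant $3$-form $Q([\cdot,\cdot],\cdot)$ on $\fm=\C^3$, which is the real part of a complex volume form. So $\zeta^3=1$. In both cases we obtain Example \ref{egSpin}.
\end{proof}

This completes the proof of Theorem \ref{thmnontrivial}, and hence of Theorem A.

\begin{rem}\label{remmissing}
In Example \ref{egSpin} we have $\fp\cong\fm\oplus\fm\oplus\fh$, so $s=3$ unless $a=4$. These actions are primitive. Indeed, an equivariant map to $\G/\gL$ sends the normal geodesic into the fixed point set of $\gH$. This set is discrete, because $\fp$ has no trivial summand. So $\K^-$ and $\K^+$, which generate $\G$, fix a common point of $\G/\gL$, and $\gL=\G$.

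Thus $\Spin(5)$ and $\Spin(n)$, $n\geq7$, occur in Theorem A. They have $\pi_2=0$, $\pi_3=\mathbb Z$ and dimension at least $10$, so they are not among the spheres, projective spaces and Grassmannians listed in \cite{He}. The action of $\Sp(3)$ on $\sph^{13}$ should also be added to the tables there. Neither addition affects the statement of Theorem A in \cite{He}.
\end{rem}

\appendix

\section{Table of cases}

Table \ref{tablecases} records where each symmetric space arises. Below the first line, $\fg\neq\fk^-+\fk^+$ and $a\geq b$. In the last three lines, $\fp$ has no trivial summand.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Condition & $M$ & Proof \\
\hline\hline
$\fg=\fk^-+\fk^+$ & $\sph^n$, $\C\PP^n$, $\Qua\PP^n$, $\Cay\PP^2$ & Thm.~\ref{thmsum} \\
\hline\hline
$a=b=1$ & $\sph^4$, $\C\PP^2$ & Thm.~\ref{thmtrivial} \\
\hline
$a\geq2$, $b=1$ & $\Gr_2(\R^{a+3})$, $\C\PP^{a+1}$ & Thm.~\ref{thmtrivial} \\
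\hline
$b\geq2$, $\fq$ trivial & does not occur & Thm.~\ref{thmtrivial} \\
\hline\hline
$\fh_-\perp\fh_+$ & $\Gr_{a+1}(\R^{a+b+2})$ & Prop.~\ref{propGr} \\
\hline
$\fh_-\not\perp\fh_+$, $\fm_-\not\cong\fm_+$ & $\sph^7$, $\sph^{13}$, $\sph^{25}$ & Prop.~\ref{propflag} \\
\hline
$\fm_-\cong\fm_+$ & $\Gr_3(\R^7)$, $\Spin(a+2)$, $\Spin(7)$ & Prop.~\ref{propequiv} \\
\hline
\end{tabular}
\end{center}
\smallskip
\caption{Primitive actions with $s\leq3$.}\label{tablecases}
\end{table}

\end{document}
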